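# An incompressible random field with Kolmogorov's 4/5 law, intermittency and prescribed dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit homogeneous, isotropic, divergence-free random field on $\mathbb R^3$ that realizes the Kolmogorov–Obukhov description of the inertial range. It satisfies the 4/5 law, has log-normal structure function exponents, and obeys the refined similarity hypothesis and the Frisch–Parisi formula. Almost surely, its local energy flux converges to a Gaussian multiplicative chaos. The same construction realizes every locally finite non-atomic measure as a local energy flux. It also yields a complete classification of the exponents $(\zeta_p)_{p\ge1}$ compatible with the 4/5 law, among fields with all moments finite and critical third-order regularity.

## 1. Introduction

For a vector field $u$ and a measure $\mu$ on $\mathbb R^3$, write
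$$\delta_hu(x)=u(x+h)-u(x),\qquad \varepsilon_r(x)=\frac{\mu(B(x,r))}{|B(x,r)|}.$$
We omit $x$ when $x=0$. A random field is homogeneous and isotropic if $Q^{-1}u(a+Q\,\cdot)$ has the law of $u$ for all $a\in\mathbb R^3$ and $Q\in O(3)$. For such a field and a unit vector $e$, put
$$S_p(r)=\mathbb E|\delta_{re}u|^p,\qquad S_p^\parallel(r)=\mathbb E|e\cdot\delta_{re}u|^p.$$

The statistical theory of turbulence [15, 18] describes a homogeneous, isotropic, divergence-free velocity $u$ together with a dissipation measure $\mu$ of mean density $\bar\varepsilon>0$. It makes three central assertions as $r\to0$.

- **The 4/5 law:** $\mathbb E(e\cdot\delta_{re}u)^3\sim-\frac45\bar\varepsilon r$.
- **Intermittency:** $S_p(r)\sim C_pr^{\zeta_p}$, with $\zeta_p$ nonlinear in $p$.
- **Refined similarity:** $\delta_{re}u/(r\varepsilon_r)^{1/3}$ has a limit law that does not depend on $\varepsilon_r$.

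Constructing a field with even the first two properties is a long-standing problem, formulated by Robert and Vargas [26, §4]; see also [8]. It is also a principal motivation for ambit fields [1]. Márquez-Urbina and Sauri [21] studied energy fluxes of infinitely divisible ambit fields through small surfaces, as proxies for dissipation. They found either centred stable fluctuations or a limit of classical divergence type. Here we construct an ambit field whose flux converges to a prescribed positive measure.

### Previous results

- Robert and Vargas [26] constructed multifractal vector fields with asymmetric increments. They left open the combination of incompressibility with positive dissipation.
- Chevillard, Robert and Vargas [9] and Pereira, Garban and Chevillard [23] proposed incompressible fields on $\mathbb R^3$. Their skewness is supported by simulations and perturbative calculations.
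- Chevillard, Garban, Rhodes and Vargas [8] constructed a skewed multifractal field in dimension one. The non-vanishing of its third moment rests on a sign condition checked numerically.
- Flandoli and Gubinelli [14] proved multifractal scaling for a Poisson gas of vortex filaments. Muzy [22] produced skewness in one dimension through the shape of a synthesizing wavelet. Related three-dimensional numerical models appear in [19, 20].
- Deterministic divergence-free fields of critical regularity with nonzero *total* flux are known [6, 7, 11].
- Convex integration gives non-conservative and locally dissipative Euler solutions with any regularity below $1/3$ [16, 17]. These results do not prescribe the structure function exponents.

To my knowledge, no incompressible three-dimensional field was previously proved to satisfy both the 4/5 law and multifractal scaling. We prove this, together with refined similarity and a pathwise identification of the dissipation.

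Like those of [8, 9, 23, 26], our fields are kinematic. We do not claim that they are invariant under the Euler or Navier–Stokes dynamics, and that part of the programme in [26] is not addressed.

Several ingredients have precedents. Superposing eddies with cascade amplitudes is standard in synthetic turbulence [4, 20, 22]. Poisson eddies appear in [14], and powers of a measure serve as wavelet coefficients in [3]. The mechanism here is that independently rotated incompressible eddies are automatically centred, so their third moments add. Cube-root amplitudes then make the third moment *linear* in $\mu$, however singular $\mu$ is.

## 2. Construction and results

For $w\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ define
$$I(w)=\frac1{4\pi}\iint\frac{(h\cdot\delta_hw(z))^3}{|h|^7}\,dz\,dh.$$
Fix $\lambda>0$. Lemma 4 provides a divergence-free $w\in C_c^\infty(B(0,\frac12);\mathbb R^3)$ with
$$\lambda I(w)=-\tfrac45.\tag{2.1}$$
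Put $w_R(z)=Rw(R^{-1}z)$ for $R\in O(3)$, and let $dR$ be Haar probability measure. Let $N$ be a Poisson process on $\mathbb R^3\times(0,1]\times O(3)$ with intensity $\lambda\ell^{-4}\,dy\,d\ell\,dR$. Given a locally finite measure $\mu$, deterministic or independent of $N$, set
$$\boxed{\;u(x)=\sum_{(y,\ell,R)\in N}\big(\ell\,\varepsilon_\ell(y)\big)^{1/3}\,w_R\Big(\frac{x-y}{\ell}\Big).\;}\tag{2.2}$$
This is an ambit field with a Poisson basis, a conical ambit set and volatility $\varepsilon_\ell^{1/3}$. We show in §4 that the series converges almost surely in $L^3_{\rm loc}$. In particular, $\operatorname{div}u=0$.

### Prescribing the dissipation

Define the tensor
$$\Theta(h)_{ijk}=-\tfrac4{15}(h_i\delta_{jk}+h_j\delta_{ik}+h_k\delta_{ij}).$$
The *local 4/5 law with dissipation $\mu$* is the statement that, for $\varphi\in C_c(\mathbb R^3)$,
$$\lim_{h\to0}\frac1{|h|}\Big|\int\varphi\,(\delta_hu)^{\otimes3}dx-\Theta(h)\,\mu(\varphi)\Big|=0.\tag{2.3}$$
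Unlike the local laws for Euler solutions in [10, 12], it involves no average over directions.

**Theorem 1.** *Let $\mu$ be a deterministic, locally finite, non-atomic measure. Then (2.3) holds in $L^1(\mathbb P)$ for each $\varphi$.*

*Suppose also that for every compact $K$ there are $C,\eta>0$ with*
$$\sup_{x\in K}\mu(B(x,r))\le Cr^\eta\qquad(0<r\le1).\tag{F}$$
*Then, almost surely, $u$ belongs locally to the Onsager-critical space $B^{1/3}_{3,\infty}$ and (2.3) holds for all $\varphi$.*

We have $\Theta(e)[e,e,e]=-\frac45$ and $\sum_j\Theta(h)_{ijj}=-\frac43h_i$. Thus (2.3) implies the following limits, as measures in $x$:
$$\frac{(e\cdot\delta_{re}u(x))^3}{r}\to-\frac45\mu,\qquad \frac14\int\nabla G_r(h)\cdot\delta_hu(x)\,|\delta_hu(x)|^2\,dh\to\mu.$$
Here $G_r=r^{-3}G(\cdot/r)$ is any smooth compactly supported mollifier. The second limit says that **the Duchon–Robert dissipation [10] of $u$ equals $\mu$**.

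Likewise, consider the kinetic energy flux of [21] in the frame moving with velocity $u(x)$. With $\mathbf n$ the outward normal,
$$\frac1{|B(x,r)|}\int_{\partial B(x,r)}|u(y)-u(x)|^2\,(u(y)-u(x))\cdot \mathbf n\;\mathcal H^2(dy)\to-4\mu.$$

### The Kolmogorov–Obukhov field

Call a stationary isotropic random measure $\mu$ of intensity $\bar\varepsilon\in(0,\infty)$ an *exact cascade* if it has the following two properties.

1. There is a Lévy process $\Omega$, independent of $\mu$, such that for all $s=e^{-t}\le1$,
$$(\mu(sA))_{A\subset B(0,3)}\overset{d}{=}(s^3e^{\Omega_t}\mu(A))_{A\subset B(0,3)}.\tag{2.4}$$
2. Both $\psi(q)=\log\mathbb Ee^{q\Omega_1}$ and $\mathbb E\varepsilon_3^q$ are finite for $q$ in a neighbourhood of $[0,1]$. Moreover $\psi'(0)>-2$ and $\psi'(1)<3$.

Then $\psi(0)=\psi(1)=0$ and
$$\mathbb E\varepsilon_r^q=(3/r)^{\psi(q)}\,\mathbb E\varepsilon_3^q\qquad(r\le3).\tag{2.5}$$

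The main example is the *log-normal cascade*: the Gaussian multiplicative chaos on $\mathbb R^3$ with covariance kernel $\gamma^2\log_+(6/|x-y|)$, where $0<\gamma^2<4$. It exists and satisfies (2.4) with $\psi(q)=\gamma^2q(q-1)/2$. Its ball masses have finite moments of every order $q\in(-\infty,6/\gamma^2)$. See [25, 27] for these facts, and [24] for log-infinitely divisible solutions of (2.4).

Since $u$ need not be locally bounded, we measure its pointwise regularity in $L^3$. With $B=B(x,r)$, put
$$\operatorname{osc}(u;x,r)=\Big(\frac1{|B|^2}\int_B\int_B|u(y)-u(y')|^3dy\,dy'\Big)^{1/3},$$
$$H(x)=\min\Big\{1,\ \liminf_{r\to0}\frac{\log\operatorname{osc}(u;x,r)}{\log r}\Big\}.$$

**Theorem 2.** *Let $\mu$ be an exact cascade and put $\zeta_p=p/3-\psi(p/3)$. The field (2.2) is homogeneous, isotropic and divergence-free, and has the following properties.*

**(a) The 4/5 law.** $\mathbb E(e\cdot\delta_{re}u)^3=-\frac45\bar\varepsilon r+O(r^3)$.

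**(b) Pathwise dissipation.** *Almost surely, (2.3) holds for all $\varphi$. In particular, $\mu$ is determined by $u$.*

**(c) Intermittency.** *If $p>0$, $\mathbb E\varepsilon_3^{p/3}<\infty$ and $\zeta_p>0$, then*
$$S_p(r)\sim C_pr^{\zeta_p},\qquad S_p^\parallel(r)\sim C_p^\parallel r^{\zeta_p},$$
*with positive finite constants.*

**(d) Refined similarity.** *Fix $h_1,\dots,h_k$ in the closed unit ball, with $|h_1|=1$. Then*
$$V_r=\big(\delta_{rh_i}u/(r\varepsilon_r)^{1/3}\big)_{i\le k}$$
*converges in law to a vector $V$ with $\mathbb P(V\ne0)>0$. If $\Omega$ has a Gaussian component, then for every bounded Lipschitz $\Phi$,*
$$\mathbb E[\Phi(V_r)\mid\varepsilon_r]\to\mathbb E\Phi(V)\quad\text{in }L^1.$$

**(e) The Frisch–Parisi formula.** *In the log-normal case, let*
$$D(\beta)=\inf_{p\in\mathbb R}(3+p\beta-\zeta_p)=3-\frac{(3\beta-1-\gamma^2/2)^2}{2\gamma^2}.$$
*For each $\beta<1$ with $D(\beta)>0$, almost surely $\dim_{\mathcal H}\{x:H(x)=\beta\}=D(\beta)$.*

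In the log-normal case, (c) gives the Kolmogorov–Obukhov exponents
$$\zeta_p=\frac p3-\frac{\gamma^2}{18}\,p(p-3)$$
on the whole range $0<p<3+6/\gamma^2$ where they are positive.

### All possible exponents

**Theorem 3.** *For a function $\zeta:[1,\infty)\to\mathbb R$, the following are equivalent.*

**(i)** *There is a homogeneous, isotropic, divergence-free random field on $\mathbb R^3$, with finite moments of all orders, that satisfies the 4/5 law with $\bar\varepsilon>0$, the bound $S_3(r)=O(r)$, and $S_p(r)=r^{\zeta_p+o(1)}$ for all $p\ge1$.*

**(ii)** *The function $\zeta$ is concave and nondecreasing, $\zeta_p/p$ is nonincreasing, $\zeta_1\le1$, and $\zeta_3=1$.*

*Under (ii), the field can be taken of the form (2.2), with finite range of dependence and with (2.3) holding almost surely. For this field, $S_p^\parallel(r)$ and $\mathbb E(r\varepsilon_r)^{p/3}$ also equal $r^{\zeta_p+o(1)}$.*

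Thus incompressibility, isotropy and the local 4/5 law impose no hidden constraint on these exponents. For example, the She–Leveque exponents [28], $\zeta_p=p/9+2-2(2/3)^{p/3}$, are realized for all $p\ge1$. That field has a Hölder continuous version, by Kolmogorov's criterion.

Throughout the proofs, $c$ and $C$ are positive constants that may change from line to line.

## 3. An eddy that carries flux

**Lemma 4.** *There is a divergence-free $w\in C_c^\infty(B(0,\frac12);\mathbb R^3)$ satisfying (2.1).*

*Proof.* We place a small vortex inside a large straining flow. Consider the symmetric trilinear form
$$I(f_1,f_2,f_3)=\frac1{4\pi}\iint|h|^{-7}\prod_{i=1}^3\big(h\cdot\delta_hf_i(z)\big)\,dz\,dh.$$
It converges absolutely on $C_c^\infty$, because the $z$-integral of the absolute value of the product is $O(\min(|h|^6,|h|^3))$.

Let $\chi\in C_c^\infty(B(0,1))$ be radial and equal to $1$ on $B(0,\frac12)$. Put $M=\operatorname{diag}(1,1,-2)$ and
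$$v=\chi(x)(-x_2,x_1,0),\qquad U=\tfrac13\operatorname{curl}\big(\chi(x)\,(Mx)\times x\big),\qquad U_L=L\,U(\cdot/L).$$
These fields are divergence-free, and $\int v\otimes v=m\operatorname{diag}(1,1,0)$ with $m>0$. Also $|\nabla U_L|\le C$, $|U_L|\le CL$, and $U_L(x)=Mx$ on $B(0,L/2)$.

Let $L>8$ and split $I(U_L,v,v)$ according to $|h|$. The region $|h|\le2$ contributes $O(1)$, by the gradient bounds. The region $|h|\ge L/4$ contributes at most $CL\int_{L/4}^\infty t^{-2}dt=O(1)$.

Suppose $2<|h|<L/4$. If $\delta_hv(z)\ne0$, then $z$ and $z+h$ both lie in $B(0,L/2)$, so $\delta_hU_L(z)=Mh$. The supports of $v$ and $v(\cdot+h)$ are disjoint, so
$$\int(h\cdot\delta_hv)^2dz=2m(h_1^2+h_2^2).$$
Therefore
$$I(U_L,v,v)=2m\log L\int_0^1(1-3t^2)(1-t^2)\,dt+O(1)=\frac{8m}{15}\log L+O(1).$$
Fix $L$ for which this is nonzero. Since
$$I(U_L+v)+I(U_L-v)-2I(U_L)=6I(U_L,v,v),$$
one of the three fields on the left has $I\ne0$. Finally, $I(af(\cdot/\sigma))=a^3\sigma^2I(f)$ for $a\in\mathbb R$ and $\sigma>0$. We can therefore adjust the support, sign and size. ∎

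Define
$$T(h)=\iint(\delta_hw_R(z))^{\otimes3}dz\,dR.$$
This tensor is smooth and is $O(|h|^3)$. It vanishes for $|h|\ge1$, since the two translates then have disjoint supports and the integrals of their cubes cancel.

**Lemma 5.** *We have $\int w_R(z)\,dR=0$ for all $z$, and $\lambda\int_0^\infty T(h/\ell)\,d\ell=\Theta(h)$.*

*Proof.* The average of $w_R$ is a smooth radial divergence-free field. Its flux through every centred sphere is zero, so it vanishes.

Let $\tilde\Theta(h)=\lambda\int_0^\infty T(h/\ell)\,d\ell$. This tensor is symmetric, $O(3)$-equivariant and homogeneous of degree one. Hence
$$\tilde\Theta(h)_{ijk}=a(h_i\delta_{jk}+h_j\delta_{ik}+h_k\delta_{ij})+b\,\frac{h_ih_jh_k}{|h|^2}.$$

Expand the product defining $T_{ijk}$. The two unmixed terms cancel. After translating $z$, each mixed term has exactly one factor depending on $h$. Since $\operatorname{div}w_R=0$, it follows that $\sum_{ijk}\partial_i\partial_j\partial_kT_{ijk}=0$.

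The same identity holds for $\tilde\Theta$ away from $0$. Indeed, $h$-derivatives of $T(h/\ell)$ of order at most three vanish for $\ell<|h|$ and are $O(\ell^{-3})$, locally uniformly in $h$. On the other hand,
$$\sum_{ijk}\partial_i\partial_j\partial_k\frac{h_ih_jh_k}{|h|^2}=\frac6{|h|^2}.$$
Thus $b=0$. Substituting $t=1/\ell$ and using polar coordinates,
$$3a=\lambda\int_0^\infty T(te)[e,e,e]\,\frac{dt}{t^2}=\lambda I(w)=-\frac45.\qquad∎$$

## 4. Basic estimates and the 4/5 law

For $j\ge0$ put $r_j=2^{-j}$, and let $u_j$ be the part of (2.2) with $r_{j+1}<\ell\le r_j$. Each $u_j$ is smooth and divergence-free.

Let $n_j(x)$ count the points of $N$ in this range of scales with $|y-x|<r_j$. It is a Poisson variable whose mean does not depend on $j$ or $x$. Set
$$A_j(x)=n_j(x)\,\big(r_j\,\varepsilon_{2r_j}(x)\big)^{1/3}.$$
An eddy of $u_j$ that meets the closed ball of radius $r_j/2$ about $x$ is counted by $n_j(x)$, and satisfies $B(y,\ell)\subset B(x,2r_j)$. Consequently
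$$|u_j(x')|+r_j|\nabla u_j(x')|\le CA_j(x)\qquad(|x'-x|\le r_j/2),\tag{4.1}$$
$$|\delta_hu_j(x)|\le C\min(1,|h|/r_j)\,\big(A_j(x)+A_j(x+h)\big).\tag{4.2}$$
These bounds use no cancellation, so they also hold for any subsum of $u_j$.

For deterministic $\mu$ and compact $K$, Fubini's theorem gives
$$\mathbb E\int_KA_j^3\,dx\le Cr_j\,\mu(K+B(0,2)).\tag{4.3}$$
Thus $\sum_j u_j$ converges in $L^3(\mathbb P\otimes dx|_K)$, and almost surely in $L^3(K)$.

Let $u^{a,b}$ be the part of (2.2) with $a<\ell\le b$. For $a>0$ and given $\mu$, the increment $\delta_hu^{a,b}(x)$ is a compound Poisson vector. It is centred by Lemma 5, so its third moment equals its third cumulant. Substituting $y=x-\ell z$ gives
$$\mathbb E\big[(\delta_hu^{a,b}(x))^{\otimes3}\mid\mu\big]=\lambda\int_a^b\!\iint\varepsilon_\ell(x-\ell z)\,(\delta_{h/\ell}w_R(z))^{\otimes3}\,dz\,dR\,d\ell.\tag{4.4}$$

**Proposition 6.** *Let $\mu$ be stationary and isotropic, with intensity $\bar\varepsilon<\infty$. At each fixed point, (2.2) converges absolutely almost surely, and in $L^3(\mathbb P)$. The field is homogeneous and isotropic, $S_3(r)=O(r)$, and*
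$$\mathbb E(\delta_hu)^{\otimes3}=\bar\varepsilon\,\Theta(h)+O(|h|^3).$$

*Proof.* We have $\mathbb EA_j(x)^3=C\bar\varepsilon r_j$. Summing (4.1) and (4.2) gives the convergence and the bound on $S_3$. The symmetries follow from those of $\mu$ and $N$. By (4.4) and Lemma 5,
$$\mathbb E(\delta_hu)^{\otimes3}=\lambda\bar\varepsilon\int_0^1T(h/\ell)\,d\ell=\bar\varepsilon\,\Theta(h)-\lambda\bar\varepsilon\int_1^\infty T(h/\ell)\,d\ell.$$
The last integral is $O(|h|^3)$. ∎

This proves Theorem 2(a). All our lower bounds come from the next lemma.

**Lemma 7.** *There is $c>0$ with the following property. For every $x$, unit vector $e$ and $r\le\frac15$, there is a deterministic set $E$ of triples $(y,\ell,R)$, all satisfying $4r\le\ell\le5r$ and $|y-x|<3\ell/4$, such that*
$$\mathbb P\Big([u]\ge c\,(r\varepsilon_r(x))^{1/3}\ \Big|\ \mu,\ N|_{E^c}\Big)\ge c.$$
*Here $[f]$ is either of the seminorms $\operatorname{osc}(f;x,r)$ and $|e\cdot\delta_{re}f(x)|$. For the second, we assume that (2.2) converges almost surely at $x$ and $x+re$.*

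*Proof.* Choose a unit vector $e_0$ with $e_0\cdot w\not\equiv0$. A nonzero compactly supported function is not periodic. Hence $e_0\cdot\delta_{e_0/4}w(z_0)\ne0$ for some $z_0$, and necessarily $|z_0|<\frac34$.

First take $x=0$, $r=1$, $e=e_0$, and allow all $\ell>0$. Both seminorms are positive on the profile $w_R((\cdot-y)/\ell)$ with $(y,\ell,R)=(-4z_0,4,\mathrm{Id})$. By continuity, they are bounded below on a set $E$ of nearby triples that satisfy the stated constraints and have total intensity $b\in(0,1]$. Similarities preserve the intensity measure, so they transport $E$ to every $(x,e,r)$ with the same constants.

For triples in $E$ we have $B(y,\ell)\supset B(x,r)$. Each corresponding term of (2.2) therefore has seminorm at least $\tau=c'(r\varepsilon_r(x))^{1/3}$.

Let $Z$ be the sum of the terms outside $E$. If $[Z]\ge\tau/2$, then $[u]\ge\tau/2$ when $N(E)=0$. Otherwise $[u]\ge\tau/2$ when $N(E)=1$. Each of these two events has conditional probability at least $be^{-b}$. ∎

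For $p>0$ put $p^*=\max(p,1)$ and $\|X\|_{(p)}=(\mathbb E|X|^p)^{1/p^*}$. This functional is subadditive. In the setting of Proposition 6, Lemma 7 and (4.2) give, for $r\le\frac15$,
$$c\,\mathbb E(r\varepsilon_r)^{p/3}\le S_p^\parallel(r)\le S_p(r)\le C\Big(\sum_{j\ge0}\Big[\min\Big(1,\frac r{r_j}\Big)^p\,\mathbb E(r_j\varepsilon_{2r_j})^{p/3}\Big]^{1/p^*}\Big)^{p^*}.\tag{4.5}$$

## 5. The local law: proof of Theorem 1

Fix $\varphi$ with compact support $K$ and modulus of continuity $\omega$. Put
$$F_h(f)=|h|^{-1}\int\varphi\,(\delta_hf)^{\otimes3}dx,\qquad F_h^*=|h|^{-1}\Theta(h)\,\mu(\varphi).$$
Let $r_{n+1}<|h|\le r_n$, and let $1\le m\le n/2$ be an integer. Define
$$v=\sum_{|j-n|\le m}u_j,\qquad \rho=r_{n-m}.$$
Constants may depend on $\mu$ and $\varphi$, but not on $h$, $n$ or $m$.

**Step 1: distant scales.** By (4.2) and (4.3),
$$\|\delta_hu_j\|_{L^3(\mathbb P\otimes dx|_K)}\le C|h|^{1/3}2^{-|j-n|/3}.$$
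Hölder's inequality then gives
$$\mathbb E|F_h(u)-F_h(v)|\le C2^{-m/3}.\tag{5.1}$$

**Step 2: the mean.** Apply (4.4) with $a=r_{n+m+1}$ and $b=\rho$. Where its integrand is nonzero, $\ell+|\ell z|\le\frac32\ell+|h|\le2\rho$. There we have
$$\Big|\int\varphi(x)\,\varepsilon_\ell(x-\ell z)\,dx-\mu(\varphi)\Big|\le C\omega(2\rho).$$
Moreover,
$$\int_0^\infty\!\iint|\delta_{h/\ell}w_R|^3\,dz\,dR\,d\ell\le C\int_0^\infty\min(1,|h|/\ell)^3\,d\ell\le C|h|.$$
Now compare $\int_a^\rho T(h/\ell)\,d\ell$ with the integral in Lemma 5. The range $\ell\le a$ contributes nothing, because $a<|h|$. The range $\ell>\rho$ contributes $O(|h|^3\rho^{-2})$. Hence
$$|\mathbb EF_h(v)-F_h^*|\le C\big(\omega(2\rho)+4^{-m}\big).\tag{5.2}$$

**Step 3: the variance.** The variable $\delta_hv(x)$ depends only on points of $N$ with $|y-x|\le\rho$. Its values at points more than $2\rho$ apart are therefore independent. By (4.2),
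$$\|\delta_hv(x)\|_{L^6(\mathbb P)}^3\le Cr_{n+m}^{-2}\,\mu(B(x,3\rho))\le C2^{5m}|h|\,\varepsilon_{3\rho}(x).$$
Put $\vartheta(r)=\sup_{x\in K}\mu(B(x,r))$. Applying Cauchy–Schwarz to each covariance,
$$\mathbb E|F_h(v)-\mathbb EF_h(v)|^2\le C2^{10m}\int_K\varepsilon_{3\rho}(x)\int_{B(x,2\rho)}\varepsilon_{3\rho}(x')\,dx'\,dx\le C2^{10m}\vartheta(5\rho).$$
Together with (5.1) and (5.2), this yields
$$\mathbb E|F_h(u)-F_h^*|\le C\Big(2^{-m/3}+\omega(2\rho)+2^{5m}\vartheta(5\rho)^{1/2}\Big).\tag{5.3}$$
Since $\mu$ has no atoms, compactness gives $\vartheta(r)\to0$. Letting first $n\to\infty$ and then $m\to\infty$ proves convergence in $L^1(\mathbb P)$.

**Step 4: critical regularity.** Assume (F) from now on. For a compact set $K'$, let
$$X_j=r_j^{-1}\int_{K'}A_j^3\,dx=\int_{K'}n_j(x)^3\,\varepsilon_{2r_j}(x)\,dx.$$
Then $\mathbb EX_j\le C$. The variables $n_j(x)$ and $n_j(x')$ are independent when $|x-x'|\ge2r_j$. As in Step 3, $\operatorname{Var}X_j\le Cr_j^\eta$.

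Chebyshev's inequality and Borel–Cantelli give $\sup_jX_j<\infty$ almost surely. Summing (4.2), we find that almost surely, for every compact $K'$,
$$\|\delta_hu\|_{L^3(K')}\le C_{K'}|h|^{1/3}\qquad(|h|\le1),\tag{5.4}$$
with a finite random constant. This is the asserted Besov regularity.

**Step 5: almost sure convergence.** Let $\varphi$ be Lipschitz. Take $m=\lfloor\theta n\rfloor$ in (5.3), with $\theta>0$ small. For large $n$ this gives $\mathbb E|F_h(u)-F_h^*|\le C2^{-cn}$.

Choose an $(r_n/n)$-net of the shell $\{r_{n+1}<|h|\le r_n\}$ with $O(n^3)$ points. The expected errors are summable over all the nets. Almost surely, therefore, the errors at net points tend to zero.

If $h,h'$ lie in this shell and $|h-h'|\le r_n/n$, then (5.4) gives
$$\|\delta_hu-\delta_{h'}u\|_{L^3(K)}\le C(r_n/n)^{1/3}.$$
Hence $|F_h(u)-F_{h'}(u)|\le Cn^{-1/3}$, while $|F_h^*-F_{h'}^*|\le C/n$. This proves (2.3) almost surely for this $\varphi$.

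Apply this to a countable family of Lipschitz functions that is uniformly dense in $C_c(B(0,k))$ for every integer $k$. The bound (5.4) extends the conclusion to all $\varphi$. ∎

For a stationary random measure, (F) holds almost surely provided that
$$\mathbb E\,\mu(B(0,r))^q\le Cr^{3+\eta}\quad(r\le1)\qquad\text{for some }q,\eta>0.\tag{5.5}$$
To see this, apply Markov's inequality at level $r_j^{\eta/(2q)}$ to $O(r_j^{-3})$ covering balls of radius $2r_j$, and use Borel–Cantelli.

An exact cascade satisfies (5.5) for $q$ slightly above $1$, by (2.5) and $\psi'(1)<3$. Conditioning on $\mu$ and applying Theorem 1 proves Theorem 2(b).

## 6. Intermittency and refined similarity

Let $\mu$ be an exact cascade. On the closed unit ball, $u$ depends on $\mu$ only through its restriction to $B(0,3)$. The intensity $\ell^{-4}dy\,d\ell$ is invariant under dilations. Thus, for $s=e^{-t}\le1$ and $r\le1$, (2.4) gives
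$$\Big(\big(u^{0,s}(sx)\big)_{|x|\le1},\ \varepsilon_{sr}\Big)\overset d=\Big(\big((se^{\Omega_t})^{1/3}u(x)\big)_{|x|\le1},\ e^{\Omega_t}\varepsilon_r\Big)\tag{6.1}$$
in finite-dimensional distributions, with $\Omega$ independent of $(\mu,N)$.

The remaining eddies are controlled by (4.1). For $r\le\frac12$ and $|h|\le sr$,
$$|\delta_hu^{s,1}(0)|\le C\sum_{j:\,r_j>s}\frac{sr}{r_j}\,A_j(0).\tag{6.2}$$

**Proof of Theorem 2(c).** Convexity gives $\psi(q)\ge q\psi'(0)>-2q$ for $q>0$. Hence $0<\zeta_p<p$. By (2.5), $\mathbb EA_j(0)^p=Cr_j^{\zeta_p}$. By (4.5), the function
$$f(r)=\big(r^{-\zeta_p}S_p(r)\big)^{1/p^*}$$
is finite, and is bounded away from zero for small $r$.

From (6.1) and (6.2),
$$\mathbb E|\delta_{sre}u^{0,s}|^p=s^{\zeta_p}S_p(r),\qquad \|\delta_{sre}u^{s,1}\|_{(p)}\le C(r^ps^{\zeta_p})^{1/p^*}.$$
Subadditivity now gives
$$|f(sr)-f(r)|\le Cr^{(p-\zeta_p)/p^*}\qquad(0<s\le1,\ 0<r\le\tfrac12).$$
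So $f$ is Cauchy as $r\to0$, and its limit is positive. The same proof applies to $S_p^\parallel$. ∎

**Proof of Theorem 2(d).** Since $\psi'(0)>-2$, we can choose $\theta\in(0,\frac13]$ so small that $\mathbb E\varepsilon_3^{-2\theta}<\infty$ and
$$\kappa:=2\theta-\tfrac12\psi(-2\theta)>0.$$
For $\rho\le\ell\le3$, (2.4) shows that $\varepsilon_\ell/\varepsilon_\rho$ has the law of $\varepsilon_3/\varepsilon_{3\rho/\ell}$. By Cauchy–Schwarz and (2.5),
$$\mathbb E(\varepsilon_\ell/\varepsilon_\rho)^\theta\le C(\ell/\rho)^{\psi(-2\theta)/2}.$$

Define $\tilde V_{s,r}$ like $V_{sr}$, with $u^{0,s}$ in place of $u$. By (6.2),
$$|V_{sr}-\tilde V_{s,r}|\le C\sum_{j:\,r_j>s}n_j(0)\Big(\frac{sr}{r_j}\Big)^{2/3}\Big(\frac{\varepsilon_{2r_j}}{\varepsilon_{sr}}\Big)^{1/3}.$$
Raising this to the power $3\theta\le1$ and summing the geometric series,
$$\sup_{s\le1}\mathbb E|V_{sr}-\tilde V_{s,r}|^{3\theta}\le Cr^\kappa.\tag{6.3}$$
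On the other hand, (6.1) gives
$$(\tilde V_{s,r},\ \log\varepsilon_{sr})\overset d=(V_r,\ \log\varepsilon_r+\Omega_t).\tag{6.4}$$
The laws of $V_r$ are therefore Cauchy in the bounded-Lipschitz metric, and converge to the law of some $V$. Lemma 7 gives $\mathbb P(|V|\ge c)\ge c$.

Now suppose that $\Omega$ has a Gaussian component. For measurable $g$ with $|g|\le1$, put $g_t(a)=\mathbb Eg(a+\Omega_t)$. The total variation bound for shifted Gaussians gives
$$|g_t(a)-g_t(0)|\le C\min(1,|a|/\sqrt t).$$
By (6.4),
$$\mathbb E\big[(\Phi(\tilde V_{s,r})-\mathbb E\Phi(V_r))\,g(\log\varepsilon_{sr})\big]=\mathbb E\big[(\Phi(V_r)-\mathbb E\Phi(V_r))\,(g_t(\log\varepsilon_r)-g_t(0))\big].$$
Taking the supremum over $g$,
$$\mathbb E\Big|\mathbb E[\Phi(\tilde V_{s,r})\mid\varepsilon_{sr}]-\mathbb E\Phi(V_r)\Big|\le C\,\mathbb E\min\big(1,|\log\varepsilon_r|/\sqrt t\big).$$
For fixed $r$, the right side tends to zero as $s\to0$. Use (6.3) to replace $\tilde V_{s,r}$ by $V_{sr}$, and then let $r\to0$. ∎

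## 7. The singularity spectrum

Let $\alpha(x)=\liminf_{r\to0}\log\mu(B(x,r))/\log r$.

**Proposition 8.** *Let $\mu$ be deterministic and locally finite. Almost surely,*
$$H(x)\ge\min\{1,(\alpha(x)-2)/3\}\quad\text{for all }x.$$
*For each fixed $x$, equality holds almost surely.*

*Proof.* A compact set is covered by $O(8^j)$ balls of radius $r_j$. Poisson tail bounds and Borel–Cantelli show that, almost surely, $n_j(x)\le C(j+1)$ for all $j$, locally uniformly in $x$.

Suppose $\beta<1$ and $3\beta+2<\alpha(x)$. Then $\mu(B(x,r))\le C_xr^{3\beta+2}$ for $r\le5$. If $r_j>2r$, the gradient bound in (4.1) gives
$$\operatorname{osc}(u_j;x,r)\le C(j+1)\,r\,r_j^{\beta-1}.$$
If $r_j\le2r$, integrating $|u_j|^3\le CA_j^3$ over $B(x,r)$ gives
$$\operatorname{osc}(u_j;x,r)\le C(j+1)\big(r_jr^{-3}\mu(B(x,5r))\big)^{1/3}\le C(j+1)(r_j/r)^{1/3}r^\beta.$$
The sum over $j$ is $O(r^\beta\log(1/r))$. This proves the inequality.

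Now fix $x$. Equality is clear if $\alpha(x)=\infty$. Otherwise choose radii tending to zero that realize $\alpha(x)$. By Lemma 7 and the reverse Fatou lemma, with probability at least $c$ we have
$$\operatorname{osc}(u;x,r)\ge c(r\varepsilon_r(x))^{1/3}$$
for infinitely many of these radii. On that event, $H(x)\le(\alpha(x)-2)/3$.

Adding a smooth field does not change $H(x)$. So $H(x)$ is a tail variable of the independent sequence $(u_j)$, and the zero–one law finishes the proof. ∎

**Proof of Theorem 2(e).** Put
$$a=3\beta+2,\qquad a_0=3+\frac{\gamma^2}2,\qquad d(a)=3-\frac{(a-a_0)^2}{2\gamma^2}.$$
Then $d(a)=D(\beta)$.

*Lower bound.* We use the known spectrum of Gaussian multiplicative chaos [5]: if $d(a)>0$, then almost surely the points where $\mu$ has local dimension $a$ form a set of Hausdorff dimension $d(a)$.

Condition on $\mu$ and fix $0<d'<d(a)$. Frostman's lemma gives a probability measure $\nu$ on $\{\alpha=a\}$ with $\nu(B(x,r))\le Cr^{d'}$. By Proposition 8 and Fubini's theorem, almost surely $H=\beta$ at $\nu$-almost every point. Hence $\dim_{\mathcal H}\{H=\beta\}\ge d'$. Let $d'\uparrow d(a)$.

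*Upper bound.* We work in a fixed bounded region. There is nothing to prove if $a=a_0$. Otherwise fix $a'$ strictly between $a$ and $a_0$. Call a point $z$ of the grid $10r_j\mathbb Z^3$ *exceptional at level $j$* if
$$\begin{cases}\mu(B(z,20r_j))\ge r_j^{a'}&\text{in the case }a<a_0,\\ \mu(B(z,r_j))\le r_j^{a'}&\text{in the case }a>a_0.\end{cases}$$

Apply Markov's inequality and (2.5) with $q=(a_0-a')/\gamma^2$. This is allowed because $|q|<\sqrt6/|\gamma|<6/\gamma^2$. A grid point is exceptional with probability at most
$$Cr_j^{3q-\psi(q)-qa'}=Cr_j^{3-d(a')}.$$
The expected number of exceptional points is therefore $O(r_j^{-d(a')})$.

Let $\mathcal E$ be the set of points lying within $20jr_j$ of a level-$j$ exceptional point for infinitely many $j$. Covering by these balls shows that $\dim_{\mathcal H}\mathcal E\le d(a')$ almost surely. It suffices to prove that $\{H=\beta\}\subset\mathcal E$, and then let $a'\to a$.

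If $a<a_0$ and $H(x)=\beta$, Proposition 8 gives $\alpha(x)\le a<a'$. The grid point nearest to $x$ is then exceptional for infinitely many $j$.

If $a>a_0$, call a grid point $z$ *good* when
$$\operatorname{osc}(u;z,r_j)\ge c(r_j\varepsilon_{r_j}(z))^{1/3}.$$
The sets $E$ of Lemma 7 attached to distinct grid points are disjoint. Eddies in the set attached to $z$ are supported in $B(z,7r_j)$, so they miss the balls $B(z',r_j)$ at all other grid points. Given $\mu$ and the restriction of $N$ to the complement of these sets, the grid points are therefore good independently, each with probability at least $c$.

A cubic block of $j^3$ grid points contains no good point with probability at most $(1-c)^{j^3}$. There are $O(8^j)$ such blocks. By Borel–Cantelli, for all large $j$, every $x$ in the region is within $20jr_j$ of a good point $z$. If $H(x)=\beta$, then
$$c(r_j\varepsilon_{r_j}(z))^{1/3}\le\operatorname{osc}(u;z,r_j)\le Cj^2\operatorname{osc}(u;x,21jr_j)\le r_j^{\beta-o(1)}.$$
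Thus $\mu(B(z,r_j))\le r_j^{a-o(1)}$, and $z$ is exceptional for large $j$. ∎

## 8. Classification: proof of Theorem 3

**(i) implies (ii).** This direction is classical; compare [15, Ch. 8]. Hölder's inequality makes $\zeta$ concave, and Jensen's inequality makes $\zeta_p/p$ nonincreasing. Finite moments give $\zeta_p\ge0$, and a nonnegative concave function on $[1,\infty)$ is nondecreasing.

The 4/5 law and $S_3(r)=O(r)$ give $\zeta_3=1$. Finally, $S_1(r)>0$ for some $r$, and $S_1(r/n)\ge S_1(r)/n$ by the triangle inequality. Hence $\zeta_1\le1$.

**(ii) implies (i).** Extend $\zeta$ to $[0,1]$ by $\zeta_p=p\zeta_1$. The extension is concave, with slopes in $[0,1]$, and $0<\zeta_p\le p$ for $p>0$. Put $\psi(q)=q-\zeta_{3q}$ for $q\ge0$. This function is convex, with slopes in $[-2,1]$, and $\psi(0)=\psi(1)=0$.

We will construct a stationary isotropic measure $\mu$, of intensity one and finite range of dependence, such that
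$$\mathbb E\varepsilon_r^q=r^{-\psi(q)+o(1)}\qquad\text{for every }q>0.\tag{8.1}$$
We use a cascade whose weights depend on the level. For general inverse problems of this type for measures, see [2].

*Step 1: the weights.* Enumerate the nonnegative rationals. Let $q\mapsto s_kq-c_k$, $k\ge1$, be the right tangent lines of $\psi$ at these points. For $n\ge2$ put
$$M_n(q)=\sum_{k\ge1}2^{-k}n^{s_kq-c_k}.$$
The supremum of the tangent lines is $\psi$. Hence $M_n(q)\le n^{\psi(q)}$ and $M_n(q)=n^{\psi(q)+o(1)}$. Since $0$ and $1$ are points of tangency, $M_n(0)$ and $M_n(1)$ lie in $[c,1]$.

Choose the index $k$ with probability $2^{-k}n^{-c_k}/M_n(0)$, and set $W_n=n^{s_k}M_n(0)/M_n(1)$. For a fixed $C_0\ge1$,
$$\mathbb EW_n=1,\qquad 0<W_n\le C_0n,\qquad \mathbb EW_n^q=n^{\psi(q)+o(1)}.$$

*Step 2: the cascade.* The unit cube has level one. Divide each cube of level $n-1$ into $n^3$ cubes of level $n$, which have side $1/n!$. Give each level-$n$ cube an independent copy of $W_n$. Let $f_n(x)$ be the product of the weights of the cubes of levels $2,\dots,n$ that contain $x$.

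Fix a level-$n$ cube $Q$. The normalized masses
$$Z_m=\frac1{|Q|\,f_n|_Q}\int_Qf_m\,dx\qquad(m\ge n)$$
form a martingale with $Z_n=1$. Given the earlier weights, $Z_m-Z_{m-1}$ is a sum of $(m!/n!)^3$ independent centred terms. Each is bounded in absolute value by $C_0^{m-n}(n!/m!)^2$. Hoeffding's inequality gives, for $q\ge1$,
$$\|Z_m-Z_{m-1}\|_{L^q}\le C_q\,C_0^{m-n}\Big(\frac{n!}{m!}\Big)^{1/2}\le\frac{C_q\,C_0^{m-n}}{\sqrt{(m-n)!}}.$$
This is summable in $m$, uniformly in $n$. The limit $Z_Q$ therefore has mean one and uniformly bounded moments of every positive order. By Hölder's inequality, these moments are also bounded away from zero.

It follows that $f_n\,dx$ converges weakly, almost surely, to a measure $\mu_0$ whose mean is Lebesgue measure on the unit cube. In particular, the boundaries of all the cubes are $\mu_0$-null. Hence $\mu_0(Q)=|Q|\,f_n|_Q\,Z_Q$, with $Z_Q$ independent of $f_n|_Q$. Therefore
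$$\mathbb E\mu_0(Q)^q=(n!)^{-3q+\psi(q)+o(1)}.$$

Suppose $1/(n+1)!<r\le1/n!$. A ball of radius $r$ meets at most $27$ cubes of level $n$. If its centre is in the unit cube, it contains a cube of level $n+2$. Since $\log(n+2)!/\log n!\to1$,
$$\int\mathbb E\mu_0(B(x,r))^q\,dx=r^{3q-\psi(q)+o(1)}.\tag{8.2}$$

*Step 3: homogeneity and isotropy.* Take independent copies of $\mu_0$ and apply independent Haar orthogonal maps to them. Translate them to the points of a unit-rate Poisson process on $\mathbb R^3$, and let $\mu$ be their sum. This measure is stationary and isotropic, with intensity one and finite range of dependence.

For $r\le1$, only copies translated to points of $B(0,3)$ can charge $B(0,r)$. Their number $J$ is Poisson. Given $J$, their contributions are independent copies of a variable $\xi$, and $\mathbb E\xi^q$ is a constant multiple of (8.2). Since
$$\mathbb P(J\ge1)\,\mathbb E\xi^q\le\mathbb E\mu(B(0,r))^q\le\mathbb EJ^{q+1}\,\mathbb E\xi^q,$$
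we obtain (8.1).

*Step 4: the field.* Define $u$ by (2.2) with this $\mu$. It has finite range of dependence. Proposition 6 gives homogeneity, isotropy, the 4/5 law and $S_3(r)=O(r)$.

By (8.1), $\mathbb E(r\varepsilon_r)^{p/3}=r^{\zeta_p+o(1)}$. Since $\zeta_p>0$, (4.1) shows that all moments of $u$ are finite. Since also $\zeta_p\le p$, (4.5) gives
$$S_p^\parallel(r)=r^{\zeta_p+o(1)},\qquad S_p(r)=r^{\zeta_p+o(1)}.$$
Finally, $\psi(2)\le1$, so $\mathbb E\mu(B(0,r))^2\le r^{5-o(1)}$ and (5.5) holds. Theorem 1 gives the almost sure local law. ∎
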